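\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sign}{\operatorname{sign}}
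\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Proper homotopy nonrigidity in all dimensions at least five]
{Proper Homotopy Nonrigidity of Contractible Manifolds\\
in All Dimensions at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every \(N\geq5\) we construct infinitely many compact contractible
smooth \(N\)-manifolds whose interiors have the same proper homotopy
type and distinct homeomorphism types. This settles dimensions five
and seven, which were left open by Donghan Kim, and by his rigidity
theorem the range \(N\geq5\) is optimal. The families still contain
infinitely many homeomorphism types after boundary connected sum with
an arbitrary compact contractible smooth manifold. In dimension five
the boundaries are smooth homology four-spheres that are simple
homotopy equivalent and lie in distinct topological \(h\)-cobordism
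classes.
\end{abstract}

\maketitle

\section{Introduction}

The interior of a compact contractible manifold remembers its boundary
through its topology at infinity. Its proper homotopy type determines,
and is determined by, the homotopy type of the boundary. Its
homeomorphism type determines the topological \(h\)-cobordism class of
the boundary. Comparing the two classifications of interiors therefore
leads to a question about homology spheres.

Kim \cite{Kim} made this comparison in all but two dimensions. He
proved that for \(N=3,4\), properly homotopy equivalent interiors of
compact contractible \(N\)-manifolds are homeomorphic. For even
\(N\geq6\) and odd \(N\geq9\) he found infinite families of
counterexamples. For \(N=5\) and \(N=7\) he asked whether there is even
one pair. We determine the exact range.

\begin{maintheorem}[The sharp range of dimensions]\label{thm:A}
For every \(N\geq5\), there are infinitely many compact contractible
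smooth \(N\)-manifolds whose interiors lie in one proper homotopy type
and in distinct homeomorphism types. Consequently, for \(N\geq3\),
interiors of compact contractible \(N\)-manifolds are classified by
their proper homotopy types if and only if \(N\leq4\).
\end{maintheorem}

The rigidity half of the last sentence is Kim's theorem. The
nonrigidity half holds in a stronger form: it cannot be destroyed by
adding more topology at infinity. We write \(\natural\) for oriented
boundary connected sum.

\begin{maintheorem}[Persistent nonrigidity]\label{thm:B}
For every \(N\geq5\), there are compact contractible oriented smooth
\(N\)-manifolds \(C_0,C_1,\dots\) with the following property. If \(C\)
is any compact contractible oriented smooth \(N\)-manifold, then the
manifolds \(\Int(C_n\natural C)\) are all properly homotopy equivalent,
and each homeomorphism type occurs for only finitely many \(n\).
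\end{maintheorem}

Both theorems come from a statement about boundaries. Throughout, a
\emph{homology sphere} is a closed oriented smooth manifold with the
integral homology of a sphere.

\begin{maintheorem}[Families of homology spheres]\label{thm:C}
For every \(m\geq4\), there are homology \(m\)-spheres
\(\Sigma_0,\Sigma_1,\dots\) and orientation-preserving simple homotopy
equivalences \(\Sigma_n\to\Sigma_0\) with the following property. If
\(\Xi\) is any homology \(m\)-sphere, then each topological
\(h\)-cobordism class contains \(\Sigma_n\#\Xi\) for only finitely many
\(n\).
\end{maintheorem}

These results answer the three open problems of \cite{Kim}. The
problems on dimensions five and seven have affirmative answers, and
homotopy equivalent smooth homology four-spheres need not be
\(h\)-cobordant, even topologically.

Odd-dimensional boundaries are distinguished by the rho invariant, as
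in \cite{Kim}. For even-dimensional boundaries Kim uses Weinberger's
higher rho invariant \cite{Weinberger}, through a chain model with no
middle-dimensional term. His construction provides such a model from
dimension eight on. We use instead the ordinary rho invariant of a
hypersurface in a finite cover. Rho invariants of hypersurfaces appear
in Ruberman's work on even-dimensional knots \cite{Ruberman}, and the
signature estimate that controls them adapts an argument of Novikov
\cite{Novikov}. The resulting criterion allows some middle-dimensional
twisted homology. This is necessary for a homology four-sphere, since
its Euler characteristic is two. For odd \(N\geq7\) the criterion
applies directly to manifolds built from Kim's odd-dimensional homology
spheres.

The main difficulty is to construct the examples for \(N=5\). Kwasik and
Schultz \cite{KwasikSchultz} found infinitely many topological
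four-manifolds homotopy equivalent to the product of a circle and a lens
space; see also \cite{KPR}. They rely on topological surgery, which has
no smooth counterpart in dimension four. We cut a homology four-sphere
along the boundary of a submanifold and reglue by powers of a torus
twist, as in Gompf's infinite order corks \cite{Gompf}. The regluing is
a form of Zeeman's twist spinning \cite{Zeeman}, performed along a
meridian of finite order; compare \cite{Plotnick,KimRuberman}. The
submanifold has vanishing equivariant intersection form, and we show
that a power of the twist extends over it up to homotopy. For this we
use the fundamental class in the second Postnikov stage, following
Hambleton--Kreck \cite{HambletonKreck}; see \cite{ConwayKasprowski} for
that method on manifolds with boundary.

Section~\ref{sec:prelim} collects the background.
Section~\ref{sec:criterion} proves the criterion, and
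Section~\ref{sec:hyperbolic} constructs the finite cover used to apply
it. Section~\ref{sec:high} treats odd \(N\geq7\).
Sections~\ref{sec:twist} and~\ref{sec:five} treat \(N=5\), and
Section~\ref{sec:proofs} deduces the main theorems.

\section{Boundaries, fillings, and rho invariants}\label{sec:prelim}

For a closed connected manifold \(M\), we write \(M^\circ\) for the
complement of an open ball.

\subsection{From boundaries to interiors}

\begin{theorem}[{\cite[Section~3]{Kim}}]\label{thm:transfer}
Let \(C\) and \(C'\) be compact contractible manifolds of the same
dimension \(N\geq2\). If \(\partial C\simeq\partial C'\), then
\(\Int(C)\) and \(\Int(C')\) are properly homotopy equivalent. If
\(\Int(C)\) and \(\Int(C')\) are homeomorphic, then \(\partial C\) and
\(\partial C'\) are topologically \(h\)-cobordant.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1 and~3]{Kervaire}}]\label{thm:kervaire}
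Every homology four-sphere bounds a compact contractible smooth
manifold. For \(m\geq5\), every homology \(m\)-sphere does so after
connected sum with a suitable homotopy sphere, and every finitely
presented group \(\pi\) with \(H_1(\pi;\Z)=H_2(\pi;\Z)=0\) is the
fundamental group of a homology \(m\)-sphere.
\end{theorem}

The next observation makes smooth transversality available in
topological \(h\)-cobordisms.

\begin{lemma}\label{lem:smooth}
Let \(W\) be a topological \(h\)-cobordism between homology
\(m\)-spheres, where \(m\geq4\), and let \(x\in\Int(W)\). Then the smooth
structure on \(\partial W\) extends to \(W\setminus\{x\}\).
\end{lemma}

\begin{proof}
Smooth a collar of \(\partial W\) as a product. Since \(\dim W\geq5\),
the obstructions to extending this structure lie in
\[
H^{j+1}\bigl(W\setminus\{x\},\partial W;\pi_j(\mathrm{TOP}/\mathrm O)\bigr)
\cong H_{m-j}\bigl(W,x;\pi_j(\mathrm{TOP}/\mathrm O)\bigr),
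\qquad j\geq3;
\]
see \cite[Essay~IV]{KS}. These groups vanish because \(W\) has the
homology of \(S^m\).
\end{proof}

\subsection{The rho invariant}

Fix a finite group \(F\) and two unitary representations \(V_1,V_2\) of
\(F\) of the same dimension. Let \(U\) be a compact oriented smooth
\(2r\)-manifold with a map to \(BF\). For a unitary representation \(V\),
let \(\sign_V(U)\) be the signature of the intersection form on
\(H_r(U;V)\), multiplied by \(\sqrt{-1}\) if \(r\) is odd to make it
Hermitian.

If \(Y\) is a closed oriented smooth \((2r-1)\)-manifold over \(BF\),
then some positive multiple \(cY\) bounds a manifold \(U\) over \(BF\).
Put
\[
\rho(Y)=\frac1c\bigl(\sign_{V_1}(U)-\sign_{V_2}(U)\bigr)\in\Q.
\]
This is a component of the Atiyah--Singer rho invariant
\cite[Section~7]{AtiyahSinger}. It is independent of \(U\), is additive
under disjoint union and connected sum, changes sign with the
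orientation, and vanishes when the map to \(BF\) is null-homotopic. It
is invariant under topological \(h\)-cobordism over \(BF\); see
\cite[Chapter~14B]{Wall} and \cite{CrowleyMacko}.

The following family is Kim's \cite[Section~6]{Kim}. We recall its
construction in the form that we need.

\begin{proposition}\label{prop:odd-spheres}
Let \(r\geq3\) and \(F=\SL(2,7)\). Let \(V_1\) be an irreducible
representation of dimension three, and let \(V_2=\C^3\) be trivial. There
are homology \((2r-1)\)-spheres \(Q_n\), \(n\geq0\), with fundamental
group \(F\), and simple homotopy equivalences
\(Q_n^\circ\to Q_0^\circ\) over \(BF\) that are the identity on the
boundary, such that \(|\rho(Q_n)|\to\infty\).
\end{proposition}

\begin{proof}
The group \(F\) is superperfect, so Theorem~\ref{thm:kervaire} gives
\(Q_0\). The multisignature maps \(L^s_{2r}(\Z F)\otimes\Q\) onto the
\((-1)^r\)-eigenspace of complex conjugation on the rationalized complex
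representation ring \cite[Chapter~13A]{Wall}. Choose
\(b\in L^s_{2r}(\Z F)\) whose multisignature is a nonzero multiple of
\(V_1+(-1)^r\overline V_1\). Since \(V_1\not\cong\overline V_1\), the
\(V_1\)-signature of \(b\) is nonzero. Its \(V_2\)-signature is zero.
Wall realization of \(nb\) on \(Q_0^\circ\), relative to the boundary,
gives \(Q_n^\circ\). The realizing normal cobordism shows that
\(\rho(Q_n)-\rho(Q_0)\) is \(n\) times a nonzero constant.
\end{proof}

\section{A hypersurface criterion}\label{sec:criterion}

In this section \(F,V_1,V_2\) are arbitrary but fixed, \(r\geq2\), and
\(\Lambda=\C[t,t^{-1}]\). A map from a space to \(S^1\times BF\) and a
representation \(V\) determine local systems
\[
V\Lambda=V\otimes_\C\Lambda,\qquad V(t)=V\otimes_\C\C(t),
\]
in which the generator of \(\pi_1(S^1)\) acts by \(t\). Homology with
coefficients in \(V\Lambda\) is the \(V\)-homology of the induced infinite
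cyclic cover. It is a torsion \(\Lambda\)-module exactly when the
corresponding homology with coefficients in \(V(t)\) vanishes.

\subsection{A signature estimate}

\begin{lemma}\label{lem:novikov}
Let \(W\) be a compact oriented topological \((2r+1)\)-manifold over
\(BF\), and let \(f\colon W\to S^1\). Suppose that \(W\) and \(f\) are
smooth near \(U=f^{-1}(z)\), and that \(z\) is a regular value of \(f\) and
of \(f|_{\partial W}\). If \(V\) is unitary and
\(H_r(\partial W;V(t))=0\), then
\[
|\sign_V(U)|\leq\dim_\C\Tors_\Lambda H_r(W;V\Lambda).
\]
\end{lemma}

\begin{proof}
All coefficients in this proof are in \(V\) unless indicated. Lift \(U\)
to the infinite cyclic cover, so that \(\wh W=W_-\cup_UW_+\). Let
\(K_\pm\) and \(K\) be the kernels of the maps from \(H_r(U)\) to
\(H_r(W_\pm)\) and \(H_r(\wh W)\). The Mayer--Vietoris sequence gives
\(K=K_-+K_+\). Each of \(K_\pm\) is isotropic, since
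\(U\subset\partial W_\pm\). The pullback of the form on \(K\) to
\(K_-\oplus K_+\) is therefore negated by \((x,y)\mapsto(x,-y)\), so
\(K\) has signature zero. For any subspace \(K\) of a finite-dimensional
Hermitian space, possibly degenerate, the total signature is
\(\sign K+\sign K^\perp\). Hence
\begin{equation}\label{eq:perp}
|\sign_V(U)|=|\sign K^\perp|\leq\dim K^\perp/(K\cap K^\perp).
\end{equation}

Let \([U]\in H_{2r}(\wh W,\partial\wh W;\Z)\) be the class of \(U\). It
is invariant under deck transformations. Thus
\[
I=H^r(\wh W)\cap[U]\subset H_r(\wh W,\partial\wh W)
\]
is a \(\Lambda\)-submodule. It lies in the image of
\(H_r(U,\partial U)\), so it is finite-dimensional and hence torsion.

If \(x\in K^\perp\), then the class in \(H^r(U)\) dual to \(x\) vanishes
on \(K\), and so it extends to \(\wh W\). Consequently the image of \(x\)
in \(H_r(\wh W,\partial\wh W)\) lies in \(I\). As
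\(H_r(\partial\wh W)\) is torsion, the image of \(x\) in \(H_r(\wh W)\)
is torsion. Thus \(K^\perp/(K\cap K^\perp)\) embeds in
\(\Tors_\Lambda H_r(\wh W)\), and \eqref{eq:perp} finishes the proof.
\end{proof}

\subsection{Statement and proof of the criterion}

\begin{definition}
A \emph{datum} on a group \(\pi\) is a triple \((\pi',\tau,\alpha)\),
where \(\pi'\leq\pi\) has finite index and \(\tau\colon\pi'\to\Z\) and
\(\alpha\colon\pi'\to F\) are homomorphisms. It has \emph{finite orbit}
if its orbit under \(\Aut(\pi)\) is finite.
\end{definition}

For a space over \(B\pi\), a tilde denotes the finite cover induced by
\(\pi'\). This cover maps to \(S^1\times BF\) by \((\tau,\alpha)\). If
\(\Sigma\) is a closed oriented smooth manifold with group \(\pi\), a
\emph{fiber} is a regular fiber \(Y\) of a smooth map
\(\wt\Sigma\to S^1\) inducing \(\tau\). It is an oriented manifold over
\(BF\).

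\begin{definition}\label{def:admissible}
Let \(\dim\Sigma=2r\), and let \(Y\) be a fiber. The pair
\((\Sigma,Y)\) is \emph{admissible} if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(H_r(\wt\Sigma;V_i(t))=0\) for \(i=1,2\).
\item There is an embedded \(S^r\times D^r\subset\Sigma\) whose preimage
in \(\wt\Sigma\) misses \(Y\), with two properties. The class in
\(\pi_r(\Sigma)\) of its core \(S\) is fixed by an element of infinite
order in \(\pi\), and the result \(\Sigma'\) of surgery on \(S\) satisfies
\(H_r(\wt{\Sigma'};V_i(t))=0\) for \(i=1,2\).
\end{enumerate}
In (b), the map \(\Sigma'\to B\pi\) comes from the trace of the surgery,
which has fundamental group \(\pi\).
\end{definition}

\begin{theorem}[Hypersurface criterion]\label{thm:criterion}
Let \(\Sigma_n\), \(n\geq0\), be homology \(2r\)-spheres whose
fundamental groups are identified with one group \(\pi\). Fix a datum on
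\(\pi\) and fibers \(Y_n\subset\wt\Sigma_n\). Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the datum has finite orbit;
\item every pair \((\Sigma_n,Y_n)\) is admissible;
\item \(|\rho(Y_n)|\to\infty\).
\end{enumerate}
Then for every homology \(2r\)-sphere \(\Xi\), each topological
\(h\)-cobordism class contains \(\Sigma_n\#\Xi\) for only finitely many
\(n\).
\end{theorem}

\begin{proof}
\emph{Step 1: absorbing \(\Xi\).}
Pull the datum back along \(\pi*\pi_1(\Xi)\to\pi\). Form
\(\Sigma_n\#\Xi\) at a small ball that misses the image of \(Y_n\) and
the surgery region. Since \(\Xi^\circ\) is acyclic and carries trivial
coefficients, (ii) and (iii) continue to hold.

For (i), use Grushko's theorem to write \(\pi\) and \(\pi_1(\Xi)\) as
free products of finitely many freely indecomposable groups. No factor
is infinite cyclic, because both groups are perfect. By Kurosh's
theorem, automorphisms of \(\pi*\pi_1(\Xi)\) permute the conjugacy
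classes of these factors. A subgroup of finite index in the automorphism
group therefore preserves the normal closure of \(\pi_1(\Xi)\) and acts
on the quotient \(\pi\). A further subgroup of finite index fixes the
datum. Thus the manifolds \(\Sigma_n\#\Xi\) satisfy the hypotheses, and
we may omit \(\Xi\).

\smallskip\noindent
\emph{Step 2: \(h\)-cobordisms that respect the datum.}
Suppose that infinitely many \(\Sigma_n\) are topologically
\(h\)-cobordant to \(\Sigma_a\). Each such \(h\)-cobordism, with a path
between base points, transports the datum of \(\Sigma_n\) to a datum on
\(\pi_1(\Sigma_a)=\pi\) in the given orbit. By (i), the transported
datum is the same for all \(n\) in some infinite set \(\mathcal J\). Fix
\(b\in\mathcal J\). For \(n\in\mathcal J\), gluing two of the cobordisms
along \(\Sigma_a\) gives an \(h\)-cobordism \(W_n\) from \(\Sigma_b\) to
\(\Sigma_n\), with a datum that restricts to the given data at both ends.

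Extend the maps to \(S^1\) that define \(Y_b\) and \(Y_n\) over
\(\wt W_n\), after rotating them so that both use the regular value
\(z\). By Lemma~\ref{lem:smooth}, \(\wt W_n\) is smooth away from finitely
many interior points. Arrange that the extension avoids \(z\) near these
points and is transverse to \(z\) elsewhere. The preimage of \(z\) is a
compact smooth manifold \(U_n\) over \(BF\) with boundary
\(\pm Y_b\sqcup\pm Y_n\). Hence
\begin{equation}\label{eq:rho-bound}
|\rho(Y_n)|\leq|\rho(Y_b)|+|\sign_{V_1}(U_n)|+|\sign_{V_2}(U_n)|.
\end{equation}
We will contradict (iii) by bounding the last two terms independently of
\(n\). Let \(V\) be \(V_1\) or \(V_2\).

\smallskip\noindent
\emph{Step 3: spherical classes.}
For \(j=b,n\), let \(L_j\subset H_r(\wt W_n;V\Lambda)\) be the image of
the homology of the lifts of the surgery sphere \(S_j\subset\Sigma_j\).
Put \(L_j=0\) if \(\Sigma_j\) is in case (a). We claim that
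\begin{equation}\label{eq:spherical}
L_n\otimes_\Lambda\C(t)\subset L_b\otimes_\Lambda\C(t).
\end{equation}
Since \(\wt W_n\simeq\wt\Sigma_b\), this is clear if \(\Sigma_b\) is in
case (a). In case (b), it suffices to show that for any map
\(\sigma\colon S^r\to\wt\Sigma_b\), the image of \(H_r(S^r;V(t))\) lies
in \(L_b\otimes\C(t)\).

The equivariant intersection number of \(\sigma\) with \(S_b\) is an
element of \(\Z\pi\) invariant under multiplication by a group element of
infinite order. It is therefore zero. So the image of \(\sigma_*\) comes
from \(H_r(\wt O;V(t))\), where
\(O=\Sigma_b\setminus(S^r\times\Int D^r)\). Now
\(\Sigma_b'=O\cup(D^{r+1}\times S^{r-1})\), and by hypothesis the
boundary map
\[
H_{r+1}(\wt{\Sigma'_b},\wt O;V(t))\longrightarrow H_r(\wt O;V(t))
\]
is onto. Its source is generated by the lifts of
\(D^{r+1}\times\{\mathrm{pt}\}\), whose boundaries are parallel to the
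lifts of \(S_b\). This proves \eqref{eq:spherical}.

\smallskip\noindent
\emph{Step 4: the uniform bound.}
Attach \((r+1)\)-handles to \(\wt W_n\) along all lifts of \(S_b\) and
\(S_n\), where these spheres are present, and call the result \(W_n^+\).
The map to \(S^1\) avoids \(z\) on the attaching regions, so it extends
over the handles without changing \(U_n\). The map to \(BF\) extends
because \(r\geq2\). Admissibility gives
\(H_r(\partial W_n^+;V(t))=0\). Moreover,
\[
H_r(W_n^+;V\Lambda)=H_r(\wt W_n;V\Lambda)/(L_b+L_n).
\]
By \eqref{eq:spherical}, this is the quotient of
\(\mathcal M=H_r(\wt\Sigma_b;V\Lambda)/L_b\) by a torsion submodule. Its
torsion submodule is thus a quotient of \(\Tors_\Lambda\mathcal M\).
Lemma~\ref{lem:novikov} gives
\[
|\sign_V(U_n)|\leq\dim_\C\Tors_\Lambda\mathcal M.
\]
The module \(\mathcal M\) is finitely generated and does not depend on
\(n\). By \eqref{eq:rho-bound}, \(\rho(Y_n)\) is bounded on
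\(\mathcal J\), which contradicts (iii).
\end{proof}

\section{The hyperbolic quotient}\label{sec:hyperbolic}

Fix a hyperbolic homology three-sphere \(H\), for example the
\(1/5\)-surgery on the figure-eight knot, and put \(\Gamma=\pi_1(H)\). As
in \cite{Kim}, Mostow rigidity for \(\Gamma\) will control the
automorphisms of our groups.

\begin{lemma}\label{lem:knot}
There are a connected regular cover \(\wt H\to H\) of finite degree
\(d\), a class \(\tau\in H^1(\wt H;\Z)\), and an oriented knot
\(k\subset H\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\tau\) is induced by a fibration \(\wt H\to S^1\);
\item the preimage of \(k\) has \(d\) components \(k_1,\dots,k_d\), and
each \([k_j]\) lies in \(5H_1(\wt H;\Z)\);
\item the integers \(w_j=\tau(k_j)\) are all nonzero, and
\(\sum_jw_j=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Every closed hyperbolic three-manifold has a finite cover that fibers
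over the circle \cite{Agol}. Passing to a further cover, choose a regular
one, \(\wt H\). Choose \(x\in\pi_1(\wt H)\) with nonzero class in
\(H_1(\wt H;\Q)\), and let \(k\) represent \(x^5\). Then \(k\) has \(d\)
lifts, whose homology classes are five times the deck translates of
\([x]\). The classes of nonsingular closed one-forms form a nonempty open
cone in \(H^1(\wt H;\R)\), and its integral classes are induced by
fibrations \cite{Tischler}. Choose an integral class \(\tau\) in this
cone outside the \(d\) hyperplanes defined by the \([k_j]\). Finally,
\(\sum_jw_j=0\), since the preimage of \(k\) bounds the preimage of a
Seifert surface.
\end{proof}

We fix these choices and write \(\Gamma'=\pi_1(\wt H)\).

\begin{lemma}\label{lem:orbit}
Let \(\pi\) be finitely generated, and let \(q\colon\pi\to\Gamma\) be a
surjection whose kernel is normally generated by elements of finite
order. Put \(\pi'=q^{-1}(\Gamma')\). For every homomorphism
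\(\alpha\colon\pi'\to F\), the datum \((\pi',\tau q,\alpha)\) has finite
orbit.
\end{lemma}

\begin{proof}
As \(\Gamma\) is torsion-free, \(\ker q\) is the subgroup generated by all
elements of finite order. It is therefore characteristic, and
\(\Aut(\pi)\) acts on \(\Gamma\). By Mostow rigidity \cite{Mostow},
\(\Out(\Gamma)\) is finite. Hence conjugations by elements of \(\Gamma'\)
form a subgroup of finite index in \(\Aut(\Gamma)\), and they fix
\((\Gamma',\tau)\). So a subgroup of finite index in \(\Aut(\pi)\) fixes
\((\pi',\tau q)\). The lemma follows because \(\Hom(\pi',F)\) is finite.
\end{proof}

\section{Verification of the criterion in dimensions seven and above}
\label{sec:high}

\begin{proposition}\label{prop:high}
Theorem~\ref{thm:C} holds for every even \(m=2r\geq6\).
\end{proposition}

\begin{proof}
Take \(F,V_1,V_2\) and the \((m-1)\)-manifolds \(Q_n\) from
Proposition~\ref{prop:odd-spheres}. The manifold
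\(J=H^\circ\times D^{m-2}\) has the homotopy type of an acyclic
two-complex, and \(Z=\partial J\) is a homology \(m\)-sphere with
fundamental group \(\Gamma\). Embed \(S^1\times D^{m-1}\) in \(Z\) with core
representing \(k\), and set
\[
\Sigma_n=\bigl(Z\setminus(S^1\times\Int D^{m-1})\bigr)
\cup_{S^1\times S^{m-2}}\bigl(S^1\times Q_n^\circ\bigr).
\]
Since \(Q_n^\circ\) is acyclic, \(\Sigma_n\) is a homology sphere. The
maps \(Q_n^\circ\to Q_0^\circ\) induce orientation-preserving homotopy
equivalences \(\Sigma_n\to\Sigma_0\). These are simple by the sum and
product formulas for torsion.

The common fundamental group is \(\pi=\Gamma*_{\Z}(\Z\times F)\). Let
\(q\colon\pi\to\Gamma\) kill \(F\), and put \(\pi'=q^{-1}(\Gamma')\). The
cover \(\wt\Sigma_n\) is obtained from \(\wt Z\) by replacing tubular
neighborhoods of \(d\) circles, representing \(k_1,\dots,k_d\), with
copies of \(S^1\times Q_n^\circ\). Define \(\alpha\colon\pi'\to F\) to be
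the projection \(\Z\times F\to F\) on the first copy, and to be trivial on
the other copies and on \(\Gamma'\). By Lemma~\ref{lem:orbit}, the datum
\((\pi',\tau q,\alpha)\) has finite orbit.

Let \(V\) be \(V_1\) or \(V_2\). The \(j\)th circle acts on \(V(t)\) by
\(t^{w_j}\neq1\). Thus the pieces removed, the pieces inserted, and their
boundaries are all \(V(t)\)-acyclic, and
\[
H_r(\wt\Sigma_n;V(t))\cong H_r(\wt Z;V(t)).
\]
The right side lies in an exact sequence between
\(H_{r+1}(\wt J,\wt Z;V(t))\cong H^r(\wt J;V(t))\) and
\(H_r(\wt J;V(t))\). Both groups vanish because \(r\geq3\). So
Definition~\ref{def:admissible}(a) holds.

Choose a smooth map \(\wt Z\to S^1\) inducing \(\tau\) that has the form
\((z,y)\mapsto z^{w_j}\) near the \(j\)th copy of \(S^1\times D^{m-1}\).
Use the same formula on the \(j\)th copy of \(S^1\times Q_n^\circ\). The
resulting fiber \(Y_n\) is obtained from a fiber in \(\wt Z\) by connected
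sum with \(|w_j|\) copies of \(Q_n\) for each \(j\), oriented according to
the sign of \(w_j\). The map to \(BF\) is trivial except on the copies with
\(j=1\). Therefore
\[
|\rho(Y_n)|=|w_1|\,|\rho(Q_n)|\longrightarrow\infty,
\]
and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Torus twists that extend up to homotopy}\label{sec:twist}

This section provides a smooth four-dimensional substitute for Wall
realization.

\subsection{An extension theorem}

Let \(T=\R^2/\Z^2\) and \(v\in\Z^2=\pi_1(T)\). Given an embedding of
\(T\times[0,1]\) in a three-manifold, the \emph{twist along \(T\) in the
direction \(v\)} is the diffeomorphism given there by
\((x,s)\mapsto(x+sv,s)\), smoothed near the ends, and by the identity
elsewhere.

\begin{theorem}[Homotopy extension of twists]\label{thm:twist}
Let \(X\) be a compact connected oriented smooth four-manifold with
connected boundary, and put \(G=\pi_1(X)\). Let \(\psi\) be the twist along
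a torus \(T\subset\partial X\) in a direction that is trivial in \(G\).
Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X\) is homotopy equivalent to a finite two-complex and \(G\) is
virtually free;
\item \(\pi_1(\partial X)\to G\) and
\(H_2(\partial X;\Q G)\to H_2(X;\Q G)\) are onto;
\item \(H_1(T;\Q G)\to H_1(\partial X;\Q G)\) is zero.
\end{enumerate}
Then some positive power of \(\psi\) extends to a map \(X\to X\) homotopic
to the identity.
\end{theorem}

\begin{proof}
Let \(i\colon\partial X\to X\) be the inclusion. By the homotopy extension
property, it suffices to prove that \(i\psi^\ell\simeq i\) for some
\(\ell>0\).

Put \(A=\pi_2(X)\) and \(A_\Q=A\otimes\Q=H_2(X;\Q G)\). Since \(G\) is
virtually free, \(\Q\) has projective dimension at most one over \(\Q G\).
In the cellular exact sequence
\[
0\longrightarrow A_\Q\longrightarrow C_2\longrightarrow C_1
\longrightarrow C_0\longrightarrow\Q\longrightarrow0
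\]
of the two-complex, \(A_\Q\) is therefore a direct summand of the free
module \(C_2\). Let \(P\) be the second Postnikov stage of \(X\), obtained
by attaching cells of dimension at least four. A retraction
\(C_2\to A_\Q\) defines a class
\[
\xi\in H^2(X;A_\Q)=H^2(P;A_\Q)
\]
whose evaluation on \(\pi_2\) is the natural map \(A\to A_\Q\).

\smallskip\noindent
\emph{Step 1: a homotopy in \(P\).}
Choose a cell structure on \(\partial X\) in which \(O=T\times[0,1]\) is a
product subcomplex. The maps \(i\) and \(i\psi\) agree outside \(\Int O\).
As the direction of the twist is trivial in \(G\), a homotopy supported in
\(O\) makes them agree on the one-skeleton. Their difference class
\(\delta\in H^2(\partial X;A)\) then comes from \(H^2(O,\partial O;A)\).

After tensoring with \(\Q\), Poincar\'e duality identifies the map between
these groups with \(H_1(T;A_\Q)\to H_1(\partial X;A_\Q)\). This map is zero
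by (iii), since \(A_\Q\) is a summand of a free module. So \(\delta\) has
finite order. The power \(\psi^j\) is isotopic to a product of twists in
\(j\) parallel copies of \(O\), and its difference class is \(j\delta\).
After replacing \(\psi\) by a power, we may thus assume that \(i\) and
\(i\psi\) are homotopic on the two-skeleton. Since \(\pi_3(P)=0\), there is
a homotopy
\[
\Phi\colon\partial X\times I\longrightarrow P
\qquad\text{from }i\text{ to }i\psi.
\]

\smallskip\noindent
\emph{Step 2: the remaining obstruction.}
Put
\[
o(\Phi)=\Phi_*[\partial X\times I]\in H_4(P,X;\Z)\cong H_4(P;\Z),
\]
where the isomorphism holds by (i). Equivalently, \(o(\Phi)\) is the image
of the fundamental class under the induced map \(\overline\Phi\) from the
mapping torus of \(\psi\) to \(P\). The pair \((P,X)\) is three-connected.
The only obstruction to compressing \(\Phi\) into \(X\), relative to its
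ends, therefore lies in
\[
H^4\bigl(\partial X\times I,\partial X\times\partial I;\pi_4(P,X)\bigr)
\cong\pi_4(P,X)_G\cong H_4(P,X;\Z),
\]
and it is \(o(\Phi)\). Here we used the surjectivity of
\(\pi_1(\partial X)\to G\) and the relative Hurewicz theorem.

Concatenating the homotopies \(\Phi\circ(\psi^a\times\id)\), for
\(0\leq a<j\), gives a homotopy \(\Phi^{(j)}\) from \(i\) to \(i\psi^j\) with
\begin{equation}\label{eq:additive}
o(\Phi^{(j)})=j\,o(\Phi).
\end{equation}
So it is enough to find a power of \(\psi\) and a homotopy whose
obstruction has finite order.

\smallskip\noindent
\emph{Step 3: detecting the obstruction rationally.}
Define
\[
h\colon H_4(P;\Q)\longrightarrow(A_\Q\otimes_\Q A_\Q)_G,
\qquad h(y)=\langle\xi\cup\xi,y\rangle.
\]
Let \(\kappa\) interchange the two tensor factors. We claim that \(h\) is
injective and takes \(\kappa\)-invariant values. The universal cover of
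\(P\) is a \(K(A,2)\). Its third rational homology vanishes, and evaluation
of the square of the tautological class identifies its fourth rational
homology with the symmetric tensors in \(A_\Q\otimes A_\Q\). Since
\(H_p(G;-)\) vanishes on \(\Q G\)-modules for \(p\geq2\), the spectral
sequence of the universal cover gives
\(H_4(P;\Q)=H_4(K(A,2);\Q)_G\). Thus \(h\) is the map on coinvariants
induced by the inclusion of the symmetric tensors. That inclusion is split
by \((1+\kappa)/2\), which proves the claim.

\smallskip\noindent
\emph{Step 4: changing the homotopy.}
Let
\[
\nu\in H^1(\partial X;A)
\cong H^2(\partial X\times I,\partial X\times\partial I;A).
\]
Alter \(\Phi\) on the relative two-cells by a cocycle representing \(\nu\).
The altered map extends over the three-cells by the cocycle condition, and
over the four-cells because \(\pi_3(P)=0\). This gives a homotopy
\(\Phi_\nu\) with the same ends. On the mapping torus,
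\[
\overline\Phi_\nu^{\,*}\xi=\overline\Phi^{\,*}\xi+\overline\nu,
\]
where \(\overline\nu\) is the image of \(\nu\). The class \(\overline\nu\)
can be supported in either of two disjoint collars of the fiber, so
\(\overline\nu\cup\overline\nu=0\). With a suitable choice of sign in the
identification above, it follows that
\begin{equation}\label{eq:variation}
h(o(\Phi_\nu))=h(o(\Phi))+(1+\kappa)\beta(\nu),
\qquad
\beta(\nu)=\langle i^*\xi\cup\nu,[\partial X]\rangle.
\end{equation}
The same formula holds with \(\Phi^{(j)}\) in place of \(\Phi\).

The map \(\beta\colon H^1(\partial X;A_\Q)\to(A_\Q\otimes A_\Q)_G\) is onto.
Indeed, let \(x,a\in A_\Q\). By (ii), \(x\) is the image of a class
\(x'\in H_2(\partial X;\Q G)\). Apply to \(x'\) the coefficient homomorphism
\(\Q G\to A_\Q\) that sends \(1\) to \(a\), and let \(\nu\) be the Poincar\'e
dual of the result. Then \(\beta(\nu)=\pm x\otimes a\).

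Since \(H^1(\partial X;A_\Q)=H^1(\partial X;A)\otimes\Q\), there are \(j>0\)
and \(\nu\in H^1(\partial X;A)\) with
\(\beta(\nu)=-\tfrac j2h(o(\Phi))\). By \eqref{eq:additive},
\eqref{eq:variation}, and Step~3, the obstruction of \((\Phi^{(j)})_\nu\)
vanishes rationally. By Step~2, this completes the proof.
\end{proof}

\subsection{A four-manifold satisfying the hypotheses}\label{ss:X}

For the rest of this section and the next, \(F=\SL(2,5)\), and \(Q=S^3/F\)
is the Poincar\'e homology sphere.

Let \(X_1=S^1\times S^1\times D^2\), with coordinates \((z_1,z_2,z_3)\). Its
boundary contains the disjoint circle and torus
\[
c_1=\{1\}\times S^1\times\{1\},\qquad T=S^1\times S^1\times\{-1\}.
\]
Frame \(c_1\) in \(\partial X_1\) by the \(z_3\)-direction.

Let \(X_2=Q^\circ\times[0,1]\). Choose an oriented framed knot
\(g\subset\Int Q^\circ\) representing an element of order five, and thicken
it to an annulus by its framing. Take copies of this annulus in
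\(Q^\circ\times\{0\}\) and \(Q^\circ\times\{1\}\). Join them by a band in
\(\partial X_2\) whose core follows an arc from \(g\) to \(\partial Q^\circ\)
at level \(0\), crosses \(\partial Q^\circ\times[0,1]\) vertically, and
returns along the same arc at level \(1\). The result is a pair of pants
\(\Pi\subset\partial X_2\). Two of its boundary circles are parallel to
\(g\times\{0\}\) and \(g\times\{1\}\); call the third \(c_2\). After inserting
a half twist in the band if necessary, we can orient \(c_2\) so that it is
homologous in \(\Pi\) to \(g\times\{0\}+g\times\{1\}\). Then \(c_2\) represents
\[
\gamma=[g]^2\in F,
\]
which has order five. Frame \(c_2\) by the normal direction to \(\Pi\) in
\(\partial X_2\).

Form \(X=X_1\cup X_2\) by identifying solid torus neighborhoods of \(c_1\) and
\(c_2\) in the two boundaries, matching their oriented cores and framings. If
\(J_a\) denotes the exterior of \(c_a\) in \(\partial X_a\), then
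\(\partial X=J_1\cup J_2\). Write \(c^+\subset J_1\cap J_2\) for the common
framing longitude.

\begin{proposition}\label{prop:X}
The manifold \(X\) and the twist along \(T\) in the direction \((0,5)\)
satisfy the hypotheses of Theorem~\ref{thm:twist}.
\end{proposition}

\begin{proof}
Up to homotopy, \(X\) consists of a torus and a two-dimensional spine of
\(Q^\circ\), joined by an annulus. Its group is
\[
G=\langle F,s\mid s\gamma s^{-1}=\gamma\rangle.
\]
This is an HNN extension of a finite group, so it contains \(F\) and is
virtually free. The kernel of \(\pi_1(T)\to G\) is generated by \((0,5)\).
The images of \(\pi_1(T)\) and \(\pi_1(J_2)\) generate \(G\). It remains to
check the two homological conditions.

Use a bar for preimages in the universal cover
\(\overline X_2=\overline{Q^\circ}\times[0,1]\), where
\(\overline{Q^\circ}\) is a punctured three-sphere. Let \(g_1,\dots,g_{24}\)
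be the components of \(\overline g\). The image of \(\pi_1(\Pi)\) in \(F\) has
order five and is generated by each boundary circle. Hence \(\overline\Pi\)
has one component for each \(j\), and this component is a homology from
\(g_j\times\{0\}+g_j\times\{1\}\) to a single component \(b_j\) of
\(\overline c_2\). Each \(g_j\) bounds in \(\overline{Q^\circ}\), so each
\(b_j\) is null-homologous in \(\partial\overline X_2\).

A superscript \(+\) denotes the framing push-off. The surface
\(\overline\Pi\) is disjoint from its normal push-off, and the two copies of
\(\overline{Q^\circ}\) in \(\partial\overline X_2\) are disjoint and oppositely
oriented. Therefore, for all \(i\) and \(j\),
\[
\operatorname{lk}(b_i,b_j^+)
=\operatorname{lk}_{S^3}(g_i,g_j^+)-\operatorname{lk}_{S^3}(g_i,g_j^+)=0.
\]
It follows that
\begin{equation}\label{eq:bounds}
\text{each }b_j^+\text{ is null-homologous in }\overline J_2.
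\end{equation}
Every class in \(H_2(\overline X_2)\) comes from \(\partial\overline X_2\),
where it has zero intersection with the null-homologous curves \(b_j\). So it
comes from \(\overline J_2\). Together with \eqref{eq:bounds}, this shows that
\begin{equation}\label{eq:onto}
H_2(J_2,c^+;\Q G)\longrightarrow H_2(X_2,c^+;\Q G)\quad\text{is onto}.
\end{equation}

Let \(T'\subset J_1\) be the union of \(T\) and an annulus
\(\{1\}\times S^1\times(\text{arc})\) running from \(T\) to \(c^+\). Then
\(T'\cap J_2=c^+\), and \(T'\hookrightarrow X_1\) is a homotopy equivalence.
By excision, \eqref{eq:onto} says that
\[
H_2(T'\cup J_2,T';\Q G)\longrightarrow H_2(X,T';\Q G)
\]
is onto. Comparing the exact sequences of these pairs shows that
\(H_2(T'\cup J_2;\Q G)\to H_2(X;\Q G)\) is onto. This proves (ii).

Finally, the preimage of \(T\) in the universal cover of \(X\) is a union of
cylinders. The core of each cylinder is homotopic in the preimage of \(T'\)
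to a translate of some \(b_j^+\). So (iii) follows from \eqref{eq:bounds}.
\end{proof}

By Theorem~\ref{thm:twist}, we may fix a positive multiple \(\ell\) of five
such that the twist
\begin{equation}\label{eq:psi}
\psi(z_1,z_2,z_3)=\bigl(z_1,\ z_2\,\theta(z_3)^{\ell},\ z_3\bigr)
\end{equation}
of \(\partial X\) extends to a map \(\Psi\colon X\to X\) homotopic to the
identity. Here \(\theta\colon S^1\to S^1\) has degree one and equals \(1\)
outside a small neighborhood of \(-1\), and \(\psi\) is the identity on
\(J_2\).

\section{Verification of the criterion in dimension five}\label{sec:five}

\subsection{The homology four-spheres}

Given framed circles in two four-manifolds, their \emph{circle sum} is formed
by deleting tubular neighborhoods of the circles and identifying the two
boundaries \(S^1\times S^2\). We orient the summands so that the result is
oriented. Its fundamental group is the pushout of the two groups over \(\Z\).
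If the first manifold has the homology of \(S^1\times S^3\) and its circle
generates \(H_1\), then the exterior of that circle is a homology
\(S^1\times D^3\). In that case the circle sum has the homology of the second
manifold.

We use three summands.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let \(E\) be the exterior of the knot \(k\subset H\) of
Lemma~\ref{lem:knot}. Identify \(\partial E\) with \(S^1\times S^1\), with
\(z_1\) the longitude and \(z_2\) the meridian. Put
\[
M_1=\partial(E\times D^2)=(E\times S^1)\cup X_1.
\]
This manifold has group \(\pi_1(E)\) and the homology of \(S^1\times S^3\),
and the meridian \(c_1\) generates \(H_1(M_1)\).
\item Put \(M_2=Q\times S^1\). It contains \(X_2=Q^\circ\times[0,1]\) and a
disjoint circle \(u=\{\mathrm{pt}\}\times S^1\).
\item Let \(Z\) be the connected sum of two copies of
\(\partial(Q^\circ\times D^2)\). It is a homology four-sphere with group
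\(F*F\). Choose an embedded circle \(u'\subset Z\) of infinite order.
\end{enumerate}

Let \(M\) be the circle sum of \(M_1\) and \(M_2\) along \(c_1\) and \(c_2\).
Choose the tubular neighborhood \(S^1\times D^3\) of \(c_a\) to meet \(X_a\) in
the product of \(S^1\) with a half-ball, compatibly with the framings of
Section~\ref{ss:X}, and match the corresponding hemispheres. Then what
remains of \(X_1\) and \(X_2\) fits together to a copy of \(X\) in \(M\).

The manifold \(M\) has the homology of \(S^1\times S^3\), and \(u\) generates
\(H_1(M)\). So the circle sum \(\Sigma_0\) of \(M\) and \(Z\) along \(u\) and
\(u'\), with any framings, is a homology four-sphere. Its group is
\begin{equation}\label{eq:group}
\pi=\bigl(\pi_1(E)*(F\times\langle u\rangle)*(F*F)\bigr)\big/
\bigl(c_1=\gamma,\ u=u'\bigr).
\end{equation}
The element \(u\) has infinite order in \(\pi\), as one sees by mapping \(\pi\)
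to the last factor \(F*F\).

Write \(\Sigma_0=X\cup B\), where \(B\) is the closure of the complement of
\(X\). Define the smooth manifold
\[
\Sigma_n=X\cup_{\psi^n}B
\]
by identifying \(y\in\partial X\) with \(\psi^n(y)\in\partial B\).

\begin{proposition}\label{prop:simple}
The map \(e_n=\Psi^n\cup\id_B\colon\Sigma_n\to\Sigma_0\) is an
orientation-preserving simple homotopy equivalence. In particular,
\(\Sigma_n\) is a homology four-sphere.
\end{proposition}

\begin{proof}
The map is well defined because \(\Psi^n|_{\partial X}=\psi^n\). It restricts
to a diffeomorphism on \(B\) and on the common boundary, and to a map
homotopic to the identity on \(X\). Apply the gluing theorem for homotopy
equivalences and the sum formula for Whitehead torsion.
\end{proof}

We identify \(\pi_1(\Sigma_n)\) with \(\pi\) by \(e_n\). Since
\(\pi_1(\partial X)\to\pi_1(X)\) is onto, so is
\(\pi_1(B)\to\pi_1(\Sigma_n)\). Thus covers and local systems on \(\Sigma_n\)
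are determined by their restrictions to \(B\), where \(e_n\) is the identity.
The support of \(\psi\) lies in \(\partial X_1\) and misses \(c_1\).
Consequently \(\Sigma_n\) is built by the same two circle sums as \(\Sigma_0\),
with \(M_1\) replaced by
\[
M_{1,n}=X_1\cup_{\psi^n}(E\times S^1).
\]

\subsection{The datum}

Killing the three copies of \(F\) in \eqref{eq:group} kills \(u\) and the
meridian of \(k\). This gives a surjection \(q\colon\pi\to\Gamma\) as in
Lemma~\ref{lem:orbit}. Put \(\pi'=q^{-1}(\Gamma')\), and let \(\wt E\) be the
exterior of \(k_1\cup\dots\cup k_d\) in \(\wt H\). The cover \(\wt M_{1,n}\)
consists of \(\wt E\times S^1\) and \(d\) copies of \(X_1\), each glued by
\(\psi^n\). To obtain \(\wt\Sigma_n\), one attaches a copy of the circle sum of
\(M_2\) and \(Z\) at each of the \(d\) lifts of \(c_1\).

Put \(a_1=2\), and \(a_j=1\) for \(j>1\). By Lemma~\ref{lem:knot}(ii), the
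class \(\sum_ja_j[k_j]\) vanishes in \(H_1(\wt H;\Z/5)\). The exact sequence
\[
H^1(\wt E;\Z/5)\longrightarrow H^2(\wt H,\wt E;\Z/5)
\longrightarrow H^2(\wt H;\Z/5)
\]
and Poincar\'e duality therefore give a homomorphism
\(\chi\colon\pi_1(\wt E)\to\Z/5\) with value \(a_j\) on the meridian of \(k_j\).

The unipotent matrices \(\gamma\) and \(\gamma^2\) are conjugate in
\(\operatorname{GL}(2,5)\). So there is an automorphism \(\phi\) of \(F\) with
\(\phi(\gamma)=\gamma^2\). Define \(\alpha\colon\pi'\to F\) as follows. On
\(\pi_1(\wt E)\) it is \(x\mapsto\gamma^{\chi(x)}\). On the group of the
\(j\)th copy of \(M_2\) it is the projection to \(F\), followed by \(\phi\) when
\(j=1\). On the groups of the copies of \(Z\) it is trivial. These
prescriptions agree on the circles along which the sums are formed. By
Lemma~\ref{lem:orbit}, the datum \((\pi',\tau q,\alpha)\) has finite orbit.

Let \(\zeta=e^{2\pi\sqrt{-1}/5}\). Take \(V_1\) and \(V_2\) to be the two
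irreducible two-dimensional representations of \(F\), labeled so that
\(\gamma\) has eigenvalues \(\zeta^{\pm i}\) on \(V_i\).

\subsection{The fibers}

Choose a smooth map \(f\colon\wt E\to S^1\) inducing \(\tau\), equal to
\(z_1^{w_j}\) on a collar of the \(j\)th boundary torus, with \(-1\) as a regular
value. Put \(R=f^{-1}(-1)\). Extend \(f\) to \(\wt M_{1,n}\) by projection on
\(\wt E\times S^1\), and by \(z_1^{w_j}\) on the \(j\)th copy of \(X_1\). This is
consistent with the gluing because \(\psi\) preserves \(z_1\).

The extension equals \(1\) on the lifts of \(c_1\). Make it constant on small
tubular neighborhoods of these circles, without changing the preimage of
\(-1\), and extend it by that constant to \(\wt\Sigma_n\). The resulting map
induces \(\tau q\). Its fiber over \(-1\) is
\begin{equation}\label{eq:fiber}
Y_n=D\cup_{\psi^n}(R\times S^1).
\end{equation}
Here \(D\) is a disjoint union of solid tori. In the \(j\)th copy of \(X_1\) it
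consists of the \(|w_j|\) solid tori \(\{z_1\}\times S^1\times D^2\) with
\(z_1^{w_j}=-1\).

\begin{proposition}\label{prop:admissible}
Every pair \((\Sigma_n,Y_n)\) is admissible.
\end{proposition}

\begin{proof}
Let \(S=\{\mathrm{pt}\}\times S^2\) in the hypersurface \(S^1\times S^2\) along
which \(Z\) is attached. It has trivial normal bundle, its lifts miss \(Y_n\),
and its homotopy class is fixed by \(u\), which has infinite order. A circle
sum is obtained from the connected sum by surgery on a band sum of the two
circles, and \(S\) is the belt sphere of this surgery. Hence surgery on \(S\)
yields \(M^{(n)}\#Z\), where \(M^{(n)}\) is the circle sum of \(M_{1,n}\) and
\(M_2\). The coefficients are trivial on the homology sphere \(Z\). So it
suffices to prove that \(\wt M^{(n)}\) is \(V_i(t)\)-acyclic for \(i=1,2\).

We first treat \(\wt E\), by the reduction modulo a prime used by
Casson--Gordon \cite{CGcobordism}. Since \(\tau\) is a fibered class,
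\(\wt H\) is acyclic over \(\mathbb F_5(t)\). So are the tubular neighborhoods
of the \(k_j\) and their boundaries, since \(w_j\neq0\). Hence \(\wt E\) is
acyclic over \(\mathbb F_5(t)\). For an integer \(a\), consider the cellular
chain complex of \(\wt E\) over \(\Z[\zeta][t^{\pm1}]\) twisted by
\(\zeta^{a\chi}t^\tau\). Modulo \(1-\zeta\) it becomes the complex over
\(\mathbb F_5[t^{\pm1}]\) just considered. Ranks of matrices cannot increase
under reduction, so the complex is acyclic over \(\Q(\zeta)(t)\). On \(\wt E\),
the system \(V_i(t)\) is the sum of the rank-one systems with \(a=\pm i\). Thus
\(\wt E\) and \(\wt E\times S^1\) are \(V_i(t)\)-acyclic.

The meridians act on \(V_i(t)\) without the eigenvalue \(1\). Hence every
product with a meridian as a circle factor is acyclic. This applies to the
copies of \(X_1\) and \(\partial X_1\), so \(\wt M_{1,n}\) is acyclic. It also
applies to the copies of \(S^1\times D^3\) and \(S^1\times S^2\) used in the
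circle sums with \(M_2\).

Finally, if \(V\) is a nontrivial irreducible representation of \(F\), then
\[
H_*(Q;V)=H_*(S^3;\C)\otimes_{\C F}V=0.
\]
So each copy of \(M_2=Q\times S^1\) is acyclic. The Mayer--Vietoris sequence
now gives \(H_*(\wt M^{(n)};V_i(t))=0\).
\end{proof}

\begin{proposition}\label{prop:growth}
As \(n\to\infty\),
\[
|\rho(Y_n)|=\tfrac{16}{25}\,|w_1|\,\ell n+O(1).
\]
\end{proposition}

\begin{proof}
Glue \(Y_n\times[0,1]\) to \(-Y_0\times[0,1]\) along their common part
\(R\times S^1\times\{1\}\), and smooth the corners. This gives a four-manifold
over \(BF\) whose boundary consists, up to orientation, of \(Y_n\), \(Y_0\), and
\[
L_n=D\cup_{\psi^n}-D.
\]
It is homotopy equivalent to \(R\times S^1\) with two copies of \(D\) attached.
By the Mayer--Vietoris sequence, its twisted Betti numbers, and so its twisted
signatures, are bounded independently of \(n\). Hence
\(|\rho(Y_n)|=|\rho(L_n)|+O(1)\).

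By \eqref{eq:psi}, each component of \(L_n\) is a circle bundle over \(S^2\)
whose fiber is the \(z_2\)-circle. A component coming from the \(j\)th copy of
\(X_1\) has Euler number \(\varepsilon\operatorname{sgn}(w_j)\ell n\), where
\(\varepsilon=\pm1\) is independent of the component. Indeed, the covering
projection identifies every copy of \(X_1\) with \(X_1\), preserving the
orientation and the twist, while \(D\) is cooriented there by
\(\operatorname{sgn}(w_j)\) times the \(z_1\)-direction. The homomorphism
\(\alpha\) sends the circle fiber of this component to \(\gamma^{a_j}\).

Let \(L\) be the circle bundle over \(S^2\) with Euler number \(e\neq0\), where
\(5\mid e\). Consider the character that sends the fiber to \(\zeta^a\), with
\(0<a<5\). Its signature defect relative to the trivial character is
\[
\frac{2e\,a(5-a)}{25}-\operatorname{sgn}(e),
\]
up to an overall sign depending only on conventions
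\cite[Lemma~3.1]{CGslice}. The product \(a(5-a)\) is \(4\) for \(a=1,4\) and is
\(6\) for \(a=2,3\). Thus, up to the same sign,
\[
\rho(L)=
\begin{cases}
-8e/25,&\text{if the fiber maps to }\gamma,\\
\phantom{-}8e/25,&\text{if the fiber maps to }\gamma^2.
\end{cases}
\]
Summing over the components and using \(\sum_jw_j=0\), we obtain
\[
|\rho(L_n)|=\frac{8\ell n}{25}\,\Bigl|w_1-\sum_{j>1}w_j\Bigr|
=\frac{16}{25}\,|w_1|\,\ell n.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For \(m=4\), take the manifolds of Section~\ref{sec:five}. They are simple
homotopy equivalent by Proposition~\ref{prop:simple}. The three hypotheses of
Theorem~\ref{thm:criterion} hold by Lemma~\ref{lem:orbit},
Proposition~\ref{prop:admissible}, and Proposition~\ref{prop:growth}, since
\(w_1\neq0\). For even \(m\geq6\), use Proposition~\ref{prop:high}.

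For odd \(m\geq5\), take \(\Sigma_n=Q_n\) from
Proposition~\ref{prop:odd-spheres}. For a homology \(m\)-sphere \(Y\), the
maximum of \(|\rho(Y)|\) over the finitely many homomorphisms
\(\pi_1(Y)\to\SL(2,7)\) is an invariant of topological \(h\)-cobordism. For
\(Y=Q_n\#\Xi\) this maximum is at least \(|\rho(Q_n)|\), which tends to
infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:C} with \(m=N-1\). By Theorem~\ref{thm:kervaire} and the
generalized Poincar\'e theorem, there are compact contractible smooth
manifolds \(C_n\) with \(\partial C_n\) orientation-preservingly homeomorphic to
\(\Sigma_n\). Put \(\Xi=\partial C\). The boundary of \(C_n\natural C\) is
homeomorphic to \(\Sigma_n\#\Xi\). The equivalences \(\Sigma_n\to\Sigma_0\)
constructed above are orientation-preserving diffeomorphisms over a ball, so
they induce homotopy equivalences \(\Sigma_n\#\Xi\to\Sigma_0\#\Xi\). Both
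assertions now follow from Theorems~\ref{thm:transfer} and~\ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take \(C=D^N\) in Theorem~\ref{thm:B}, and keep one index for each
homeomorphism type of interior. Rigidity for \(N=3,4\) is proved in
\cite[Section~4]{Kim}.
\end{proof}

Torsion in the fundamental group enters the five-dimensional construction
twice. It makes the twist invisible to the fundamental group, and it makes the
rho invariant grow. We do not know whether it can be avoided.

\begin{problem}[Torsion-free ends in dimension five]
Is there an infinite family as in Theorem~\ref{thm:A}, with \(N=5\), whose
boundaries have torsion-free fundamental group?
\end{problem}

\end{document}
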